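\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Hyp}[Teo]{Hypothesis}

\title{On the annihilators of local cohomology modules of regular local rings of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a regular local ring of mixed characteristic $p>0$, possibly ramified, and let $H^j_I(R)$ be a nonzero local cohomology module. We prove that its annihilator is either zero or has a radical generated by a product of prime factors of $p$. If $R/pR$ is $F$-finite, a nonzero annihilator is generated by a power of $p$ locally at every point where the reduced special fiber is regular. Over a power series ring with coefficients in a discrete valuation ring, it follows that a nonzero annihilator is generated by a power of $p$, however ramified the coefficients are. Every principal ideal allowed by these results occurs after adjoining variables. Finally, we show that annihilators need not be principal: they can have embedded primes of any height greater than one.
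\end{abstract}

\section{Introduction}

Let $R$ be a Noetherian ring, $I\subset R$ an ideal and $M$ an $R$-module. In his list of problems on local cohomology, Huneke observed that the main ones are all tied to a further question: what annihilates $H^j_I(M)$? (See \cite{Hu} and \cite[Section 2.1]{WZ}.) Suppose that $R$ is a regular local ring and that $H=H^j_I(R)$ is nonzero. The following facts are known.

\begin{itemize}
\item[(1)] If $R$ contains a field, then $H$ is faithful. This is due to Huneke and Koh in positive characteristic \cite{HK} and to Lyubeznik in characteristic zero \cite{Ly1}.
\item[(2)] If $R$ is a power series ring over a discrete valuation ring $V$ of mixed characteristic, then $\Ann_R H$ is zero or is generated by a power of the uniformizer of $V$. This is due to Datta, Switala and Zhang \cite{DSZ}.
\item[(3)] Over $\ZZ_2[[x_0,\ldots,x_5]]$ there is a nonzero top local cohomology module that is killed by $2$ \cite{DSZ}. This answered a question of Hochster \cite{Ho}.
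\end{itemize}

The proof of (2) uses the divided power partial derivatives of $R$ over $V$, and a general ramified regular local ring has no such operators. The difficulty is real: Ma has shown that local cohomology modules of these rings can have infinitely many associated primes \cite{Ma}. We take up Huneke's question for all regular local rings of mixed characteristic $p>0$. Such a ring is factorial, and we write
\begin{equation}\label{Fact}
p=u\,\pi_1^{e_1}\cdots\pi_r^{e_r},
\end{equation}
where $u$ is a unit, the $\pi_i$ are pairwise non-associate prime elements, and $e_i\geq1$.

\begin{Teo}\label{MainOne}
Let $R$ be a regular local ring of mixed characteristic $p>0$. Let $H=H^j_I(R)$ be nonzero, and set $\fa=\Ann_R H$. Then either $\fa=0$, or $\sqrt{\fa}$ is generated by $\prod_{i\in\Omega}\pi_i$ for a nonempty set $\Omega\subset\{1,\ldots,r\}$. In particular, $\dim R/\fa\geq\dim R-1$.
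\end{Teo}

Lynch's conjecture \cite{Lyn} predicts that top local cohomology modules over a local domain are faithful. Fact (3) contradicts it, and Theorem \ref{MainOne} shows that over a regular local ring it fails by at most one dimension.

The next result describes $\fa$ itself. Its hypothesis holds when $R$ is complete with perfect residue field, and when $R$ is essentially of finite type over $\ZZ$.

\begin{Teo}\label{MainTwo}
In Theorem \ref{MainOne}, suppose that $\fa\neq0$ and that $R/pR$ is $F$-finite. Then
$$\fa=\pi_1^{a_1e_1}\cdots\pi_r^{a_re_r}\,\fb,$$
where the $a_i$ are nonnegative integers, not all zero, and $\fb$ is an ideal such that $V(\fb)$ lies in the singular locus of $R/(\pi_1\cdots\pi_r)$.
\end{Teo}

\begin{Cor}\label{MainCor}
Let $R$ be a regular local ring of mixed characteristic $p>0$ such that $R/\sqrt{pR}$ is regular. Then the annihilator of $H^j_I(R)$ is zero or is generated by a power of $p$.
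\end{Cor}

The corollary applies to the rings in (2), where it sharpens the theorem of Datta, Switala and Zhang: the exponent of the uniformizer is always a multiple of the ramification index. One might now expect that $\fb=R$ in general. This is false, while the restriction on the exponents in Theorem \ref{MainTwo} is the only one.

\begin{Teo}\label{MainThree}
Let $R_0$ be a regular local ring of mixed characteristic $p>0$, with $p$ factored as in \eqref{Fact}. Let $\fc\subset R_0$ be an ideal of one of the following forms:
\begin{itemize}
\item[\rm(a)] $\fc=(\pi_1^{a_1e_1}\cdots\pi_r^{a_re_r})$, where the $a_i\geq0$ are not all zero;
\item[\rm(b)] $\fc=p\,(h_1,\ldots,h_t)$, where $t\geq1$ and each $h_i$ is a divisor of $p$ that is coprime to $p/h_i$.
\end{itemize}
Then there are integers $s,j$ and an ideal $I$ of $R=R_0[[y_1,\ldots,y_s]]$ such that $H^i_I(R)=0$ for $i>j$ and $\Ann_R H^j_I(R)=\fc R$.
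\end{Teo}

For instance, take $R_0=\ZZ_p[[x_1,\ldots,x_t]]/(p-x_1\cdots x_t)$ with $t\geq2$. Then $p\,(x_1,\ldots,x_t)R$ is the annihilator of a top local cohomology module. This ideal is not principal, and it has an embedded prime of height $t$.

Together, these results determine the possible radicals and the possible height one components of annihilators, and they give a complete answer when the reduced special fiber is regular, provided that the number of variables may grow. We do not classify the ideals $\fb$ that occur.

Section 2 proves Theorem \ref{MainOne}, using derivations of $R[1/p]$ and translations of an unramified ring that maps onto $R$. Section 3 lets certain operators of $R/p^{2m}R$ act on $H$, and deduces Theorem \ref{MainTwo} and Corollary \ref{MainCor}. Section 4 constructs the examples of Theorem \ref{MainThree}.

\section{Derivations and translations}

\begin{Hyp}\label{Hyp}
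In this section, until the proof of Theorem \ref{MainOne}, $R$ is a complete regular local ring of mixed characteristic $p$ and dimension $n$, with residue field $k$. By Cohen's theorem, $R=S/fS$, where $S=C[[x_1,\ldots,x_n]]$ and $C$ is a Cohen ring of $k$. We write $\partial_i=\partial/\partial x_i$ and $f_i=\partial_if$. For an $S$-module $N$, we set $N[f]=\{\eta\in N: f\eta=0\}$.
\end{Hyp}

N\'u\~nez-Betancourt \cite{NB}, extending work of Lyubeznik \cite{Ly2}, showed that $R[1/p]$ has a full set of derivations at each maximal ideal. We repeat that argument in explicit form, because we need derivations that preserve $R$.

\begin{Prop}\label{PowerP}
If $\fa=\Ann_R H^j_I(R)$ is nonzero, then it contains a power of $p$.
\end{Prop}

\begin{proof}
A derivation $\delta$ of $R$ acts on the \v Cech complex, and hence on $H^j_I(R)$, with $\delta(a\eta)=a\delta(\eta)+\delta(a)\eta$. Thus $\delta(\fa)\subset\fa$. This applies to the derivations $D_{il}=f_i\partial_l-f_l\partial_i$, which kill $f$ and so descend to $R$.

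Suppose that $\fa$ contains no power of $p$. Choose a maximal ideal $Q$ of $S[1/p]$ containing the preimage of $\fa$. The complete local domain $S/(Q\cap S)$ becomes a field when $p$ is inverted. Hence it has dimension one and is finite over $C$, and $Q$ has height $n$. Let $q_i\in C[x_i]$ be the minimal polynomial of $x_i$ modulo $Q$. It is a distinguished polynomial. By Weierstrass division, $S[1/p]/(q_1,\ldots,q_n)$ is a tensor product of finite extensions of $C[1/p]$, so it is a product of fields. Therefore $q_1,\ldots,q_n$ is a regular system of parameters of $S[1/p]_Q$. Moreover, $q_i'\notin Q$.

Write $f=\sum c_iq_i$ in $S[1/p]_Q$. Since $R_Q$ is regular, some $c_i$ is a unit, say $c_n$. Then $q_1,\ldots,q_{n-1}$ is a regular system of parameters of $R_Q$, and $f_n\equiv c_nq_n'$ modulo $Q$ is a unit. The derivations $\delta_l=(f_nq_l')^{-1}D_{nl}$ of $R_Q$, for $l<n$, preserve $\fa R_Q$. They satisfy $\delta_l(q_l)=1$ and $\delta_l(q_i)=0$ for $i<n$, $i\neq l$.

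Let $g\in\fa R_Q$ be a nonzero element of least order $\nu$. Then $\nu\geq1$. The residue field of $R_Q$ has characteristic zero, so some $\delta_l(g)$ has order $\nu-1$. This is a contradiction.
\end{proof}

For $\ell\geq1$, let $S_\ell=S[t_1,\ldots,t_n]/(t_1^\ell,\ldots,t_n^\ell)$. Let $\sigma$ be the automorphism of $S_\ell$ that fixes the $t_i$ and sends $g(x)\in S$ to its Taylor expansion $g(x+t)$.

\begin{Def}
An $S$-module $N$ is \emph{translation invariant} if, for every $\ell$, the module $N_\ell=N\otimes_SS_\ell$ admits a $\sigma$-semilinear bijection $\sigma_N$ onto itself.
\end{Def}

This is the only part of a $D$-module structure that we need. Let $E$ be the injective hull of $k$ over $S$, and write $N^\vee=\Hom_S(N,E)$.

\begin{Lemma}\label{Invariant}
For every ideal $J\subset S$ and every $i$, the modules $H^i_J(S)$ and $H^i_J(S)^\vee$ are translation invariant.
\end{Lemma}

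\begin{proof}
Let $N=H^i_J(S)$. Then $N_\ell=H^i_{JS_\ell}(S_\ell)$. The ideals $JS_\ell$ and $\sigma(JS_\ell)$ have the same radical, so $\sigma$ induces a bijection $\sigma_N$. This applies in particular to $E$, the top local cohomology of $S$ at its maximal ideal. Since $S_\ell$ is finite and free over $S$, we have $(N^\vee)_\ell=\Hom_{S_\ell}(N_\ell,E_\ell)$. The map $\varphi\mapsto\sigma_E\circ\varphi\circ\sigma_N^{-1}$ is the required bijection of this module.
\end{proof}

The next lemma is in the spirit of Lyubeznik's theorem that a $D$-module supported at a single prime is injective \cite{Ly3}.

\begin{Lemma}\label{Large}
Let $N$ be translation invariant, and let $P\in\Ass_SN$ contain $p$ and $f$. If $a\in S$ kills $N[f]$, then $a\in(p,f)S_P$.
\end{Lemma}

\begin{proof}
Choose $\eta\in N$ with annihilator $P$. Then $\sigma_N(\eta\otimes1)$ has annihilator $\sigma(PS_\ell)$, so $S_\ell/\sigma(PS_\ell)$ embeds in $N_\ell$. As an $S$-module, $N_\ell$ is a direct sum of copies of $N$. Hence $a$ kills every element of $S_\ell/\sigma(PS_\ell)$ that is killed by $f$.

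Let $L$ be the fraction field of $S/P$, and define
$$\theta:S/pS\longrightarrow(S/P)[[t]]\longrightarrow L[[t]],\qquad g(x)\longmapsto g(x-t).$$
We apply $\sigma^{-1}$ and invert the nonzero elements of $S/P$. This shows that $\theta(a)$ kills the annihilator of $\theta(f)$ in $L[t]/(t_1^\ell,\ldots,t_n^\ell)$. That ring is Artinian and Gorenstein, so each of its ideals is its own double annihilator. Thus $\theta(a)\in(\theta(f),t_1^\ell,\ldots,t_n^\ell)$ for every $\ell$. By Krull's intersection theorem, $\theta(a)\in\theta(f)L[[t]]$.

It remains to see that $\theta$ is flat. The first arrow is a local homomorphism from $k[[x]]$ that takes $x_1,\ldots,x_n$ to the regular sequence $x_1-t_1,\ldots,x_n-t_n$, so it is flat. The second arrow is localization at the prime $(t)$ followed by completion, so it is flat too. The preimage of the maximal ideal of $L[[t]]$ is $P/pS$. Hence $L[[t]]$ is faithfully flat over $(S/pS)_P$, and $a\in f\cdot(S/pS)_P$.
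\end{proof}

\begin{proof}[Proof of Theorem \ref{MainOne}]
Suppose that $\fa\neq0$, and assume first that $R$ is complete. Let $J\subset S$ be the preimage of $I$, and set $N_i=H^i_J(S)$. Multiplication by $f$ on $S$ gives an exact sequence
$$0\longrightarrow N_j/fN_j\longrightarrow H\longrightarrow N_{j+1}[f]\longrightarrow0.$$
The module $N_j/fN_j$ has the same annihilator as its Matlis dual $N_j^\vee[f]$. Set $N=N_j^\vee\oplus N_{j+1}$ and $M=N[f]$. Then $M$ is a nonzero $R$-module, and
$$(\Ann_RM)^2\subset\fa\subset\Ann_RM.$$
By Proposition \ref{PowerP}, $p^m\in\fa$ for some $m$. So every associated prime of $M$ contains $p$. Let $\Omega$ be the set of indices $i$ such that $\pi_i$ lies in an associated prime of $M$. It is nonempty.

Suppose that $\pi_i\in P\in\Ass_RM$. The preimage of $P$ in $S$ is associated to $N$, which is translation invariant by Lemma \ref{Invariant}. Lemma \ref{Large} gives
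$$\fa\subset pR_P\cap R\subset\pi_iR.$$
On the other hand, $\pi_i$ is a nonzerodivisor on $M$ for $i\notin\Omega$. Since $p^mM=0$, the element $c=\prod_{i\in\Omega}\pi_i^{e_i}$ satisfies $c^mM=0$. Hence $c^{2m}\in\fa$, and $\sqrt\fa$ is generated by $\prod_{i\in\Omega}\pi_i$.

In general, faithful flatness gives $\fa=R\cap\Ann_{\widehat R}H^j_{I\widehat R}(\widehat R)$. By going down, a height one prime of $\widehat R$ that contains $p$ contracts to a height one prime of $R$ that contains $p$. So the theorem follows from the complete case.
\end{proof}

\section{The primary components of the annihilator}

In characteristic $p$, differential operators can be studied as maps that are linear over $p^e$-th powers \cite{Sm,Ye}. We use the same device modulo a power of $p$. The operators that we obtain need not lift to $R$. They act on local cohomology nonetheless, because a module killed by $p^m$ is the image of a Bockstein map.

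\begin{Hyp}\label{HypTwo}
Until the proof of Theorem \ref{MainTwo}, $R$ is a regular local ring of mixed characteristic $p$ such that $R/pR$ is $F$-finite. The module $H=H^j_I(R)$ is killed by $p^m$ for some $m\geq1$. We set $\fa=\Ann_RH$ and $T=R/p^{2m}R$.
\end{Hyp}

\begin{Lemma}\label{Action}
Let $q$ be a power of $p$, and let $B\subset T$ be the subring generated by all $q$-th powers. Then $B$ is Noetherian, $T$ is a finite $B$-module, and the action of $T$ on $H$ extends to an action of $\End_B(T)$.
\end{Lemma}

\begin{proof}
The ring $T/pT$ is finite over the image of $B$, and $p$ is nilpotent in $T$. So $T$ is finite over $B$, and $B$ is Noetherian by the Eakin--Nagata theorem.

The sequence $0\to p^mT\to T\to T/p^mT\to0$ is a sequence of $\End_B(T)$-modules. Local cohomology with support in $I$ is computed by the \v Cech complex on the $q$-th powers of generators of $I$, and these lie in $B$. Therefore the connecting map
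$$\beta:H^{j-1}_I(T/p^mT)\longrightarrow H^j_I(p^mT)$$
is $\End_B(T)$-linear. Both $T/p^mT$ and $p^mT$ are isomorphic to $R/p^mR$. Under these identifications, $\beta$ is the composite
$$H^{j-1}_I(R/p^mR)\longrightarrow H\longrightarrow H^j_I(R/p^mR)$$
of two maps in the long exact sequence for multiplication by $p^m$ on $R$. Since $p^mH=0$, the first is surjective and the second is injective. Hence $H$ is isomorphic, as a $T$-module, to the image of $\beta$.
\end{proof}

\begin{Lemma}\label{Subrings}
Let $(A,\fm_A)$ be a complete regular local ring of mixed characteristic in which $p$ is a unit times $\pi^e$, with $\pi\in\fm_A\setminus\fm_A^2$. Let $U=A/p^{2m}A$, with maximal ideal $\fm_U$. For every power $w$ of $p$, there is a local subring $(U_w,\fm_w)$ of $U$ such that
\begin{itemize}
\item[\rm(1)] $U$ is a finite free $U_w$-module;
\item[\rm(2)] $\fm_w\subset pU+\fm_U^{\,w}$;
\item[\rm(3)] $U_w$ contains the $q$-th powers of all elements of $U$, for some power $q$ of $p$.
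\end{itemize}
\end{Lemma}

\begin{proof}
Extend $\pi$ to a regular system of parameters $\pi,y_1,\ldots,y_d$, and let $C\subset A$ be a coefficient ring. Since $p,y_1,\ldots,y_d$ is a system of parameters of the Cohen--Macaulay ring $A$, the ring $A$ is finite and free over $C[[y]]$. Hence it is finite and free over $C[[y_1^w,\ldots,y_d^w]]$. Let $U_w$ be the image of this last ring in $U$. Then (1) and (2) hold.

Every $g\in A$ is congruent modulo $\pi$ to an element of $C[[y]]$. So $g^w$ is congruent modulo $\pi$ to some $g_1\in C[[y_1^w,\ldots,y_d^w]]$. Because $p\in\pi A$, induction on $i$ gives $g^{wp^i}\equiv g_1^{p^i}$ modulo $\pi^{i+1}$. Thus (3) holds with $q=wp^{2me}$.
\end{proof}

\begin{Prop}\label{Local}
Let $P$ be a prime of $R$ containing $p$, and suppose that $(R/\sqrt{pR})_P$ is regular. Then $\fa R_P=p^aR_P$ for some $a\geq0$.
\end{Prop}

\begin{proof}
Exactly one $\pi_i$ lies in $P$, and it is a regular parameter of $R_P$. So Lemma \ref{Subrings} applies to the completion $A$ of $R_P$. We keep its notation.

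We claim that, for every $w$, the ideal $\fa U$ is extended from $U_w$. Choose $q$ as in Lemma \ref{Subrings}(3), and let $B$ be as in Lemma \ref{Action}. Let $\fA$ be the annihilator of $H$ in $\End_B(T)$. It is a two-sided ideal, and $\fA\cap T=\fa T$.

Let $\fp$ be the contraction of $PT$ to $B$, and let $\widehat B$ be the completion of $B_\fp$. The $q$-th power of every element of $T$ lies in $B$, so $PT$ is the only prime of $T$ over $\fp$. Hence $T\otimes_B\widehat B=U$. By flatness, $\widehat\fA=\fA\otimes_B\widehat B$ is a two-sided ideal of
$$\End_B(T)\otimes_B\widehat B=\End_{\widehat B}(U),$$
and $\widehat\fA\cap U=\fa U$.

The image of $B$ in $U$ lies in $U_w$. A $U_w$-linear endomorphism of $U$ is therefore $B_\fp$-linear, and then $\widehat B$-linear by continuity. We obtain inclusions of rings
$$U\subset\End_{U_w}(U)\subset\End_{\widehat B}(U).$$
The middle ring is a full matrix ring over $U_w$. Its two-sided ideal $\widehat\fA\cap\End_{U_w}(U)$ thus equals $\{\varphi:\varphi(U)\subset\fc_wU\}$ for an ideal $\fc_w$ of $U_w$. Intersecting with $U$ gives $\fa U=\fc_wU$, which proves the claim.

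Let $a$ be the largest integer with $\fa U\subset p^aU$. It exists, and $a\leq m$, because $p^m\in\fa$. Since $U$ is free over $U_w$, we have $\fc_w\subset p^aU_w$. Suppose that $p^a\notin\fa U$. Then $\fc_w$ is a proper submodule of the cyclic module $p^aU_w$, so $\fc_w\subset p^a\fm_w$. By Lemma \ref{Subrings}(2),
$$\fa U\subset p^{a+1}U+\fm_U^{\,w}\qquad\text{for every }w.$$
Krull's intersection theorem now gives $\fa U\subset p^{a+1}U$, against the choice of $a$. Hence $\fa U=p^aU$. As $p^{2m}\in\fa$, we get $\fa A=p^aA$, and so $\fa R_P=p^aR_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTwo}]
By Theorem \ref{MainOne}, $p^m\in\fa$ for some $m$, so Hypothesis \ref{HypTwo} holds. Write $\fa=c\,\fb$, where $c$ is a greatest common divisor of the elements of $\fa$. Then $c$ divides $p^m$, and $\fb$ lies in no prime of height one. By Theorem \ref{MainOne} again, $c$ is not a unit. Proposition \ref{Local}, applied at $P=\pi_iR$, shows that the exponent of $\pi_i$ in $c$ is a multiple of $e_i$.

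Let $P$ be a prime outside the singular locus of $R/(\pi_1\cdots\pi_r)$. If $p\notin P$, then $\fa R_P=R_P$. If $p\in P$, then $\fa R_P$ is principal by Proposition \ref{Local}. In both cases, $\fb R_P$ is a nonzero principal ideal that lies in no prime of height one. Hence $\fb R_P=R_P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
The hypothesis says that $p$ is a unit times a power of a regular parameter $\pi$. Choose a flat local extension $R\to R'$ such that $R'$ is complete with perfect residue field and the maximal ideal of $R$ generates that of $R'$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. Then $R'$ is regular, $R'/pR'$ is $F$-finite, and $R'/\pi R'$ is regular. By Theorem \ref{MainTwo}, the annihilator of $H^j_{IR'}(R')$ is $0$ or $p^aR'$ for some $a\geq0$. The annihilator of $H^j_I(R)$ is its contraction to $R$, which is $0$ or $p^aR$.
\end{proof}

\section{Ideals that occur as annihilators}

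Torsion in the homology of a simplicial complex gives torsion in local cohomology over $\ZZ$. This was used by Singh and Walther \cite{SW}, and it underlies the examples of \cite{HNPW,DSZ}. We need to prescribe several torsion groups together with maps between them.

Let $\Sigma$ be a simplicial complex on a finite set $\mathcal V$, and let $G\subset\mathcal V$. Denote by $C(\Sigma,G)$ the quotient of the augmented integral chain complex of $\Sigma$ by the span of the faces that do not contain $G$. We place a face $\tau$ in degree $|\tau|$, its \emph{cardinality}. For $G\subset G'$ there is a projection $C(\Sigma,G)\to C(\Sigma,G')$. For $\alpha\in\ZZ^{\mathcal V}$, set $G_\alpha=\{v:\alpha_v\geq0\}$.

The next lemma is a form of the formula of Musta\c{t}\u{a} and Terai \cite{Mu}. We include a proof that works over $\ZZ$.

\begin{Lemma}\label{Graded}
Let $I\subset\ZZ[z_v:v\in\mathcal V]$ be the Stanley--Reisner ideal of $\Sigma$, and let $n=|\mathcal V|$. Then
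$$H^{n-i}_I(\ZZ[z])_\alpha\cong H_i\big(C(\Sigma,G_\alpha)\big).$$
Multiplication by a variable is induced by the corresponding projection.
\end{Lemma}

\begin{proof}
The tensor product over $\ZZ$ of the complexes $\ZZ[z_v^{\pm1}]\to\ZZ[z_v^{\pm1}]/\ZZ[z_v]$ is a right resolution of $\ZZ[z]$. Its term in degree $n-i$ is the sum, over all $\tau\subset\mathcal V$ with $|\tau|=i$, of the modules
$$Q_\tau=\bigotimes_{v\in\tau}\ZZ[z_v^{\pm1}]\ \otimes\ \bigotimes_{v\notin\tau}\ZZ[z_v^{\pm1}]/\ZZ[z_v].$$
If $\tau\notin\Sigma$, the element $\prod_{v\in\tau}z_v$ of $I$ acts invertibly on $Q_\tau$. If $\tau\in\Sigma$, then $Q_\tau$ is $I$-torsion. So every $Q_\tau$ is $\Gamma_I$-acyclic, and local cohomology is computed by the subcomplex $\bigoplus_{\tau\in\Sigma}Q_\tau$. The degree $\alpha$ part of $Q_\tau$ is $\ZZ$ if $G_\alpha\subset\tau$, and is zero otherwise. After adjusting the signs of the basis elements, the differential is the simplicial boundary.
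\end{proof}

Now let $\mathcal V=[t]\sqcup Y$, where $[t]=\{1,\ldots,t\}$. For an integer $d$, let $N(\Sigma,d)$ be the $\ZZ^t$-graded module over $\ZZ[x_1,\ldots,x_t]$ with
$$N(\Sigma,d)_\alpha=H_d\big(C(\Sigma,\{i\in[t]:\alpha_i\geq0\})\big),$$
on which the variables act through the projections.

\begin{Prop}\label{Realize}
Suppose that $H_i(C(\Sigma,G))=0$ for all $i<d$ and all $G\subset[t]$. Let $R_0$ be a Noetherian $\ZZ[x_1,\ldots,x_t]$-algebra, and set $M=N(\Sigma,d)\otimes_{\ZZ[x]}R_0$. Then there are integers $s,j$ and an ideal $I$ of $R=R_0[[y_1,\ldots,y_s]]$ such that $H^i_I(R)=0$ for $i>j$ and
$$\Ann_RH^j_I(R)=(\Ann_{R_0}M)R.$$
\end{Prop}

\begin{proof}
Replace each $v\in Y$ by a block of $d+1$ vertices. Let $\Sigma'$ be the complex on $[t]\sqcup(Y\times[d+1])$ whose faces are the sets with image in $\Sigma$ under the map that collapses each block.

Let $G$ be a set of vertices of $\Sigma'$, and let $G_v$ be its part in the block of $v$. Filter $C(\Sigma',G)$ by the cardinality of the image of a face. The associated graded complex is a direct sum, over the faces $\tau\in\Sigma$ that contain the image of $G$, of the complexes $\bigotimes_{v\in\tau\cap Y}C_v$ shifted up by $|\tau\cap[t]|$. Here $C_v$ is spanned by the nonempty subsets of the block of $v$ that contain $G_v$. There are three cases:
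\begin{itemize}
\item if $G_v$ is empty, the homology of $C_v$ is $\ZZ$ in degree $1$, generated by any vertex;
\item if $G_v$ is the whole block, the homology is $\ZZ$ in degree $d+1$;
\item otherwise, $C_v$ is acyclic.
\end{itemize}
So if $G$ meets a block, then $H_i(C(\Sigma',G))=0$ for $i\leq d$. If $G\subset[t]$, the inclusion $v\mapsto(v,1)$ induces a quasi-isomorphism $C(\Sigma,G)\to C(\Sigma',G)$ that commutes with the projections.

Let $y_1,\ldots,y_s$ be variables for the vertices in the blocks. Let $I_0\subset\ZZ[x,y]$ be the Stanley--Reisner ideal of $\Sigma'$, and set $j=t+s-d$. By Lemma \ref{Graded}, $H^i_{I_0}(\ZZ[x,y])=0$ for $i>j$, and
$$H^j_{I_0}(\ZZ[x,y])\cong N(\Sigma,d)\otimes_\ZZ H^s_{(y)}(\ZZ[y]).$$
The first statement implies that $H^i_{I_0}(-)$ vanishes for $i>j$ and that $H^j_{I_0}(-)$ is right exact. Hence, for $I=I_0R$,
$$H^j_I(R)\cong M\otimes_{R_0}H^s_{(y)}(R).$$
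This is the module of inverse polynomials in $y$ with coefficients in $M$. A power series kills it if and only if each of its coefficients kills $M$.
\end{proof}

We shall specify $\Sigma$ by giving complexes $\Sigma_\rho$ on $Y$, one for each $\rho\subset[t]$, such that $\Sigma_\rho\subset\Sigma_{\rho'}$ whenever $\rho\supset\rho'$. The faces of $\Sigma$ are then the sets $\rho\cup\tau$ with $\tau\in\Sigma_\rho$.

For $G\subset G'\subset[t]$, the complex spanned by the sets $\rho$ with $G\subset\rho\subset G'$ is acyclic unless $G=G'$. We use this fact in both constructions below. Let $X(q)$ be a triangulation of a circle with a disc attached by a map of degree $q$. Its only reduced homology is $\ZZ/q$, in dimension one, that is, in cardinality two.

\begin{proof}[Proof of Theorem \ref{MainThree}\,{\rm(a)}]
Take $t=r$. For each $i$, put $X_i=X(p^{a_i})$ and $W_i=[r]\setminus\{i\}$. Let $\Sigma^{(i)}_\rho$ be $X_i$ if $\rho\supset W_i$, and a fixed cone over $X_i$ otherwise. Let $\Sigma_\rho$ be the wedge of the $\Sigma^{(i)}_\rho$ at a vertex $v$ common to all the $X_i$.

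The faces $\rho$ and $\rho\cup\{v\}$ span an acyclic subcomplex of $C(\Sigma,G)$, and the quotient is a direct sum indexed by $i$. In the $i$-th summand, the faces with $\rho\not\supset W_i$ span a subcomplex, which is acyclic because cones are contractible. The quotient by it is the tensor product of the chain complex of the pair $(X_i,v)$ with the span of the sets $\rho\supset G\cup W_i$. This is acyclic if $i\notin G$. If $i\in G$, its homology is $\ZZ/p^{a_i}$ in degree $r+2$, and the projections act as the identity on it.

Thus Proposition \ref{Realize} applies with $d=r+2$, and
$$N(\Sigma,d)=\bigoplus_{i=1}^r(\ZZ/p^{a_i})[x_1,\ldots,x_r][x_l^{-1}:l\neq i].$$
Send $x_l$ to $\pi_l\in R_0$. Then
$$M=\bigoplus_{i=1}^r(R_0/\pi_i^{a_ie_i})[\pi_l^{-1}:l\neq i],$$
and the annihilator of $M$ is $\fc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThree}\,{\rm(b)}]
The identity of the circle extends to a map $X(p^2)\to X(p)$. Let $L\subset K$ be the simplicial mapping cylinder of a simplicial approximation of this map, where $L$ is the source. After a barycentric subdivision, $L$ is a full subcomplex of $K$. The only reduced homology of $L$ is $H_1(L)=\ZZ/p^2$. The only homology of the pair is $H_2(K,L)=\ZZ/p$, and the boundary map embeds it in $H_1(L)$.

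Glue $t$ copies $K_1,\ldots,K_t$ of $K$ along $L$, and set
$$\Sigma_\rho=L\cup\bigcup_{i\notin\rho}K_i.$$
In $C(\Sigma,G)$, the faces $\rho\cup\tau$ with $\tau\in L$ span a subcomplex, which is acyclic unless $G=[t]$. The quotient is the sum over $i\notin G$ of the chain complex of $(K_i,L)$ tensored with the span of the sets $\rho$ with $G\subset\rho\subset[t]\setminus\{i\}$. Therefore the homology of $C(\Sigma,G)$ is concentrated in degree $d=t+2$, where it equals
$$
\begin{cases}
H_1(L)=\ZZ/p^2&\text{if }G=[t],\\
H_2(K_i,L)=\ZZ/p&\text{if }G=[t]\setminus\{i\},\\
0&\text{otherwise.}
\end{cases}
$$
For $G=[t]\setminus\{i\}$, the complex $C(\Sigma,G)$ is a shift of the mapping cone of the inclusion of $L$ in $K_i$. So its projection to $C(\Sigma,[t])$ induces the boundary map, up to sign. Comparing graded pieces, we obtain
$$N(\Sigma,d)\cong\Big(\ZZ[x]\,\epsilon_0\oplus\bigoplus_{i=1}^t\FF_p[x][x_i^{-1}]\,\epsilon_i\Big)\Big/\sum_{i=1}^t\ZZ[x]\,(\epsilon_i-p\epsilon_0).$$

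Send $x_i$ to $g_i=p/h_i\in R_0$. Then
$$M\cong\Big(R_0\,\epsilon_0\oplus\bigoplus_{i=1}^t(R_0/h_i)[g_i^{-1}]\,\epsilon_i\Big)\Big/\sum_{i=1}^tR_0\,(\epsilon_i-p\epsilon_0).$$
Since $g_i$ and $h_i$ are coprime, the kernel of $R_0\to(R_0/h_i)[g_i^{-1}]$ is $h_iR_0$. Hence a relation $\sum b_i(\epsilon_i-p\epsilon_0)$ lies in $R_0\epsilon_0$ exactly when $b_i\in h_iR_0$ for all $i$. It follows that the class of $\epsilon_0$ has annihilator $p\,(h_1,\ldots,h_t)=\fc$. The other summands are killed by $p$, and so by $\fc$. Thus $\Ann_{R_0}M=\fc$, and Proposition \ref{Realize} completes the proof.
\end{proof}

\end{document}
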